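\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bk}{\mathrm{bk}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Spectral supersaturation: Books versus triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-edge graph with spectral radius $\lambda>\sqrt m$ is known to contain at least $\lfloor(\sqrt m-1)/2\rfloor$ triangles, as well as an edge lying in more than $\sqrt m/3$ triangles. We determine the trade-off between these two conclusions, which is the spectral form of Mubayi's problem on books versus triangles. If every edge of such a graph lies in at most $b$ triangles, then the graph has at least $\frac b2(\lambda^2-2b\lambda-b^2)$ triangles. This holds for every $m$, and we characterize equality under the condition $\lambda\ge\sqrt m$. For $b=\beta\sqrt m$, we show that the minimum number of triangles is asymptotic to $\frac12\beta(1-2\beta-\beta^2)m^{3/2}$ if $\frac13<\beta<\sqrt2-1$, and to $(1-2\beta)m$ if $\sqrt2-1<\beta<\frac12$. Both the transition point $\sqrt2-1$ and the extremal graphs differ from those of the classical problem. We also prove that for $n$-vertex graphs with $\lambda>\lambda(T_{n,2})$, the transition stays at the classical point $b=n/4$.
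\end{abstract}

\section{Introduction}

By Mantel's theorem, an $n$-vertex graph with more edges than the balanced complete bipartite graph $T_{n,2}$ has a triangle. Two classical results say more. Write $t(G)$ for the number of triangles of $G$, and $\bk(G)$ for its \emph{booksize}, the largest number of triangles on one edge. If $e(G)>n^2/4$, then $t(G)\ge\lfloor n/2\rfloor$ by a theorem of Rademacher, and $\bk(G)>n/6$ by a theorem of Edwards and of Khad\v ziivanov and Nikiforov \cite{KN}; see \cite{BN05}. The two bounds are far from being attainable simultaneously. The subject of this paper is the trade-off between them when the hypothesis concerns the adjacency spectral radius $\lambda(G)$.

\subsection{Triangles and books via the spectral radius}

Nosal \cite{Nosal} proved that a triangle-free graph with $m$ edges has $\lambda(G)\le\sqrt m$. Up to isolated vertices, equality holds only for complete bipartite graphs \cite{Nik06}. A graph with $\lambda(G)>\sqrt m$ is called a \emph{Nosal graph}. Since $\lambda(G)\ge2m/n$, this class contains all graphs with $e(G)>n^2/4$ and all graphs with $\lambda(G)>\lambda(T_{n,2})$. Both classical results have been extended to it.

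\begin{theorem}[Ning--Zhai \cite{NZ}]\label{thm-NZ}
Every $m$-edge Nosal graph $G$ has $t(G)\ge\lfloor(\sqrt m-1)/2\rfloor$.
\end{theorem}

\begin{theorem}[Zhao--You--Zeng--Zhang \cite{ZYZZ}]\label{thm-ZYZZ}
Every $m$-edge Nosal graph $G$ has $\bk(G)\ge\lambda(G)/3>\sqrt m/3$.
\end{theorem}

Theorem \ref{thm-ZYZZ} followed a sequence of weaker bounds \cite{Nik21,LLZ,ZLL,CLT}. Li, Feng and Peng \cite{LFP} showed that a structural restriction can raise the spectral triangle count: for $n\ge113$, a graph with $\lambda(G)\ge\lambda(T_{n,2})$ and triangle covering number at least two has at least $n-3$ triangles. Their paper closes with the question of Zhai and Lin \cite{ZL} whether $\lambda(G)>\lambda(T_{n,2})$ forces $\bk(G)>n/6$. Li, Liu and Ning \cite{LLN} have since answered it affirmatively and proved stability results.

There are also bounds in terms of the surplus. Bollob\'as and Nikiforov \cite{BN07} proved
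\begin{equation}\label{eq-BN}
t(G)\ge\tfrac13\lambda(\lambda^2-m),
\end{equation}
and Chen, Li and Tang \cite{CLT} proved $t(G)\ge m(\lambda-\sqrt m)$. These bounds vanish at $\lambda=\sqrt m$.

\subsection{Books versus triangles}

Mubayi \cite{Mub} asked how many triangles are forced when large books are forbidden.

\begin{theorem}[Mubayi \cite{Mub}]\label{thm-Mub}
Fix $\beta$, and consider $n$-vertex graphs with $e(G)>n^2/4$ and $\bk(G)<\beta n$. The minimum of $t(G)$ is $(\frac12\beta(1-2\beta)+o(1))n^2$ if $\frac14<\beta<\frac12$, and is $\Omega(n^3)$ if $\frac16<\beta<\frac14$.
\end{theorem}

For $n/6\le b<n/4$, Conlon, Fox and Sudakov \cite{CFS} conjectured that a graph $G\ne T_{n,2}$ with $e(G)\ge\lfloor n^2/4\rfloor$ and $\bk(G)\le b$ has at least $b^2(n-4b)$ triangles, the extremal graph being a blow-up of the triangular prism. They treated $b=n/6$ and $b\ge0.2495n$. Chen, Ma and Wang \cite{CMW} treated $b\le(1/6+\varepsilon)n$. We know of no earlier determination of this trade-off under a spectral hypothesis.

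\section{Main results}

Let $t(m,b)$ be the minimum number of triangles in a Nosal graph with $m$ edges and booksize at most $b$. By Theorem \ref{thm-ZYZZ}, there is no such graph if $b\le\sqrt m/3$. At the other end, Theorem \ref{thm-NZ} is asymptotically attained by graphs of booksize $(\frac12+o(1))\sqrt m$. We settle the range in between.

\begin{theorem}\label{thm-main}
For fixed $\beta$ and $m\to\infty$,
\[
t(m,\beta\sqrt m)=
\begin{cases}
\bigl(\frac12\beta(1-2\beta-\beta^2)+o(1)\bigr)m^{3/2} & \text{if }\ \frac13<\beta<\sqrt2-1,\\[1mm]
\bigl(1-2\beta+o(1)\bigr)m & \text{if }\ \sqrt2-1<\beta<\frac12.
\end{cases}
\]
\end{theorem}

For comparison, put $m=n^2/4$ in Theorem \ref{thm-Mub}. There the order $m^{3/2}$ persists until $b=\frac12\sqrt m$, and the order $m$ until $b=\sqrt m$.

\subsection{An exact bound for small books}

In this subsection and the next, graphs have $m\ge1$ edges and no isolated vertices, $\lambda=\lambda(G)$, and $b>0$ is real. For integers $a,p,q\ge1$ and $r\ge0$, let
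\[
J(a,p,q,r)=aK_1\vee(K_{p,q}\cup rK_1).
\]
This is a blow-up of a triangle with a pendant edge.

\begin{theorem}\label{thm-cubic}
Let $G$ be a graph with $\lambda\ge\sqrt m$ and $\bk(G)\le b$ that is not complete bipartite. Then
\[
t(G)\ge\frac b2\left(\lambda^2-2b\lambda-b^2\right).
\]
Equality holds if and only if $G=J(b,b,q,r)$ with $1\le q\le b$ and $r=2b+2\sqrt{2b(b+q)}$.
\end{theorem}

Taking $b=2i^2k$ and $q=(j^2-2i^2)k$ for positive integers $i,j,k$ with $\sqrt2<j/i\le2$, we obtain arbitrarily large extremal graphs for every rational value of $b/\sqrt m$ in $[\frac13,\sqrt2-1)$.

We deduce Theorem \ref{thm-cubic} from a sharp extension of Nosal's inequality to graphs with small books and few triangles.

\begin{theorem}\label{thm-deficit}
Let $G$ be a graph with $\bk(G)\le b$ and $t$ triangles, and put $t_0=\frac b2(\lambda^2-2b\lambda-b^2)$. If $0<t\le t_0$, then
\[
m-\lambda^2\ge\frac{2t(t_0-t)}{b(b\lambda^2-t)}.
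\]
Equality holds if and only if $G=J(b,b,q,r)$ for some $1\le q\le b$ and $r\ge0$.
\end{theorem}

\subsection{Beyond the transition}

Theorem \ref{thm-cubic} is empty once $b\ge(\sqrt2-1)\lambda$. The next bound takes over there.

\begin{theorem}\label{thm-quad}
There is an absolute constant $C$ such that every graph $G$ with $\lambda\ge\sqrt m$ and $\bk(G)\le b$ that is not complete bipartite satisfies
\[
t(G)\ge\lambda(\lambda-2b)-C\lambda^{5/3}.
\]
\end{theorem}

\subsection{Graphs of given order}

The extremal graphs above are far from regular. Under the stronger hypothesis of \cite{LFP,ZL}, the transition returns to its classical position.

\begin{theorem}\label{thm-order}
For every $0<\beta<\frac14$ there is $\gamma>0$ such that the following holds for large $n$. If $G\ne T_{n,2}$ is an $n$-vertex graph with $\lambda(G)\ge\lambda(T_{n,2})$ and $\bk(G)\le\beta n$, then $t(G)\ge\gamma n^3$.
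\end{theorem}

This strengthens the second part of Theorem \ref{thm-Mub}. By the first part, the constant $\frac14$ is optimal.

\subsection{Our approach, organization and notation}

\noindent{\bf Our approach.}
We count configurations relative to the cut between a neighborhood $N(v)$ and its complement, and average over $v$ with Perron weights. This framework is due to Zhao, You, Zeng and Zhang \cite{ZYZZ}, and we use the vertex-local form given by Li, Liu and Ning \cite{LLN}. Its unweighted version goes back to \cite{KN,BN05}. It shows that in a Nosal graph, the edges inside neighborhoods have weighted average codegree at least $(\lambda-b)/2$. Bounding this average by $b$ gives Theorem \ref{thm-ZYZZ}. The new ingredient is an upper bound on the same average in terms of $t(G)$. It comes from one more use of the eigenvalue equation, together with the local inequalities of Lemma \ref{lem-local}.

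\medskip\noindent{\bf Organization.}
Section \ref{sec-pre} sets up the averages and computes the spectral radius of $J(a,p,q,r)$. Theorems \ref{thm-cubic} and \ref{thm-deficit} are proved in Section \ref{sec-cubic}, Theorems \ref{thm-quad} and \ref{thm-main} in Section \ref{sec-quad}, and Theorem \ref{thm-order} in Section \ref{sec-order}.

\medskip\noindent{\bf Notation.}
For a vertex set $S$, let $E(S)$ be the set of edges inside $S$, let $e(S)=|E(S)|$, and let $d_S(j)=|N(j)\cap S|$. For an edge $e$, let $c(e)$ be the number of common neighbors of its ends, and let $c_S(e)$ be the number of those in $S$. For a function $f$ on $V(G)$, put $(Af)(v)=\sum_{j\in N(v)}f(j)$.

\section{Preliminaries}\label{sec-pre}

\subsection{Perron averages}

Let $G$ be any graph with $m$ edges, $t$ triangles and $\bk(G)\le b$. Let $\mathbf x$ be a nonnegative eigenvector for $\lambda$, with entries summing to $1$, whose support is a single component. Write $\av f=\sum_vx_vf(v)$. Then
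\[
\av{Af}=\lambda\av f\qquad\text{for every } f.
\]

Given a vertex $v$, put $N=N(v)$ and $R=V(G)\setminus N$, so that $v\in R$. A clique has \emph{type $i$} if exactly $i$ of its vertices are in $N$. Let $T_i(v)$ be the number of triangles of type $i$, and let $Q_i(v)$ be the number of copies of $K_4$ of type $i$. Define
\[
u(v)=e(N),\qquad s(v)=e(R),\qquad \ell(v)=\sum_{e\in E(N)}c(e)=T_2(v)+3T_3(v).
\]
We often omit the argument $v$. Note that $u(v)$ counts the triangles containing $v$, and $T_3(v)$ counts the copies of $K_4$ containing $v$. Hence
\begin{equation}\label{eq-Au}
Au=T_1+2T_2+3T_3,\qquad AT_3=Q_1+2Q_2+3Q_3+4Q_4 .
\end{equation}
Moreover,
\begin{equation}\label{eq-R}
T_1+3T_0=\sum_{e\in E(R)}c(e)\le bs .
\end{equation}
A graph with $h$ edges has at most $h^{3/2}$ triangles, so
\begin{equation}\label{eq-T3}
T_3\le\min\{t,u^{3/2}\}\le t^{1/3}u .
\end{equation}
Finally, put
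\[
U=\av u,\qquad Z=bU-\av\ell+\tfrac32\av{T_0+T_3}.
\]
The relations \eqref{eq-s} and \eqref{eq-def} below are those of \cite{ZYZZ,LLN}, with the error term $Z$ retained.

\begin{lemma}\label{lem-basic}
We have
\begin{align}
\av s&=U+m-\lambda^2,\label{eq-s}\\
b(m-\lambda^2)&\ge(\lambda-3b)U+2Z,\label{eq-def}\\
t&=(\lambda-b)U+Z-\tfrac12\av{T_0+T_3}.\label{eq-t}
\end{align}
If equality holds in \eqref{eq-def}, then it holds in \eqref{eq-R} for every $v$ with $x_v>0$.
\end{lemma}

\begin{proof}
The degree function $d=A\mathbf 1$ satisfies $Ad=m+u-s$ and $\av{Ad}=\lambda^2$, which gives \eqref{eq-s}. By \eqref{eq-Au} and \eqref{eq-R},
\[
Au=2\ell+(T_1+3T_0)-3(T_0+T_3)\le2\ell+bs-3(T_0+T_3).
\]
Averaging gives $\lambda U\le2bU-2Z+b\av s$, which is \eqref{eq-def}. Averaging the identity $Au=t+\ell-T_0-T_3$ gives \eqref{eq-t}.
\end{proof}

\subsection{Computations for extremal graphs}

The graph $J(a,p,q,r)$ has $m=a(p+q+r)+pq$ edges, $apq$ triangles and booksize $\max\{a,p,q\}$.

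\begin{lemma}\label{lem-J}
The spectral radius $\lambda$ of $J(a,p,q,r)$ satisfies
\begin{equation}\label{eq-J}
\lambda^2-m=\frac{pq}{\lambda^2-pq}\Bigl((a+p)(a+q)-(\lambda-a)^2\Bigr).
\end{equation}
If $\lambda_0=a+\sqrt{(a+p)(a+q)}$, then $\lambda-\sqrt m$ has the same sign as $\lambda_0-\sqrt m$.
\end{lemma}

\begin{proof}
The graph is connected and properly contains $K_{p,q}$, so $\lambda^2>pq$. Scale the Perron vector to be $1$ on the part of size $a$. Its entries on the parts of sizes $p$, $q$ and $r$ are then
\[
\frac{a(\lambda+q)}{\lambda^2-pq},\qquad\frac{a(\lambda+p)}{\lambda^2-pq},\qquad\frac a\lambda .
\]
The eigenvalue equation on the first part becomes
\[
\lambda^2=ar+\frac{a\lambda(\lambda p+\lambda q+2pq)}{\lambda^2-pq},
\]
and subtracting $m$ gives \eqref{eq-J}. Thus $\lambda-\sqrt m$ and $\lambda_0-\lambda$ have the same sign, and so does their sum.
\end{proof}

\section{Proof of Theorems \ref{thm-cubic} and \ref{thm-deficit}}\label{sec-cubic}

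\subsection{The local inequalities}

Fix a vertex $v$. Give each triangle $\Delta$ the weight $\omega(\Delta)=\sum_{e\subset\Delta}c_N(e)$, and let $W_i$ be the total weight of the triangles of type $i$. An edge $e$ lies inside $N(j)$ for exactly $c_N(e)$ vertices $j\in N$. Therefore
\begin{equation}\label{eq-Al}
(A\ell)(v)=\sum_{e\in E(G)}c_N(e)\,c(e)=W_0+W_1+W_2+W_3 .
\end{equation}

\begin{lemma}\label{lem-local}
If $\bk(G)\le b$, then the following hold at every vertex $v$:
\begin{align*}
\text{\rm(a)}\quad W_0&\le3bT_0, &
\text{\rm(b)}\quad W_1&\le\Bigl(b+\frac ub\Bigr)T_1+3Q_2,\\
\text{\rm(c)}\quad W_2&\le\Bigl(b+\frac ub\Bigr)T_2+\frac92Q_3, &
\text{\rm(d)}\quad W_3&\le\frac32bT_3+6Q_4 .
\end{align*}
\end{lemma}

\begin{proof}
For $j\in N$ write $f(j)=d_N(j)$. Then $f(j)=c(vj)\le b$ and $\sum_{j\in N}f(j)=2u$.

\medskip
(a) Every triangle has weight at most $3b$.

\medskip
(b) Fix an edge $ww'\in E(R)$. Let $P$ be the set of common neighbors of $w$ and $w'$ in $N$, and let $p=|P|\le b$. For $j\in P$, the two sets counted by $c_N(jw)$ and $c_N(jw')$ lie in $N\cap N(j)$ and intersect in $P\cap N(j)$. So $\omega(jww')\le p+f(j)+d_P(j)$.

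The sum $\sum_{j\in P}f(j)$ is at most $bp$, and it is also at most $u+e(P)$. Combining these two bounds with weights $1-p/b$ and $p/b$, we get
\begin{equation}\label{eq-P}
\sum_{j\in P}f(j)\le p(b-p)+\frac{pu}{b}+e(P).
\end{equation}
It follows that
\[
\sum_{j\in P}\omega(jww')\le\Bigl(b+\frac ub\Bigr)p+3e(P).
\]
As $ww'$ ranges over $E(R)$, the numbers $p$ sum to $T_1$ and the numbers $e(P)$ sum to $Q_2$.

\medskip
(c) Fix $w\in R$, possibly $w=v$. Let $H=G[N\cap N(w)]$, let $h=e(H)$, and let $g(j)$ and $c_H(jk)$ denote degrees and codegrees in $H$. Let $jk$ be an edge of $H$. The vertex $j$ has $f(j)-g(j)$ neighbors in $N\setminus V(H)$, so $c_N(jk)\le c_H(jk)+f(j)-g(j)$. Using $(b-f(j))(b-g(k))\ge0$, we obtain
\begin{equation}\label{eq-H1}
\omega(wjk)=g(j)+g(k)+c_N(jk)\le f(j)+g(k)+c_H(jk)\le b+\frac{f(j)g(k)}b+c_H(jk).
\end{equation}
Average this over the two orderings of $j,k$ and sum over the edges of $H$:
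\[
\sum_{jk\in E(H)}\omega(wjk)\le bh+3t(H)+\frac1{2b}\sum_{j\in V(H)}f(j)\sum_{k\in N_H(j)}g(k).
\]
The inner sum counts the edges inside $N_H(j)$ twice, and every other edge of $H$ at most once. Thus
\begin{equation}\label{eq-H2}
\sum_{j\in V(H)}f(j)\sum_{k\in N_H(j)}g(k)\le\sum_{j\in V(H)}f(j)\bigl(h+e(N_H(j))\bigr)\le2uh+3b\,t(H).
\end{equation}
Consequently,
\[
\sum_{jk\in E(H)}\omega(wjk)\le\Bigl(b+\frac ub\Bigr)h+\frac92t(H).
\]
As $w$ ranges over $R$, the numbers $h$ sum to $T_2$ and the numbers $t(H)$ sum to $Q_3$.

\medskip
(d) Let $ijk$ be a triangle in $N$, and let $\kappa$ be the number of vertices of $N$ adjacent to all of $i,j,k$. Then $c_N(ij)+c_N(ik)\le f(i)+\kappa\le b+\kappa$. Adding the three inequalities of this form gives $\omega(ijk)\le\frac32(b+\kappa)$. The numbers $\kappa$ sum to $4Q_4$.
\end{proof}

In Lemma \ref{lem-local}, the coefficient of $Q_i$ is $\frac32i$ for $i=2,3,4$. By \eqref{eq-Au}, these terms add up to at most $\frac32AT_3$, which is exactly what $Z$ can absorb.

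\begin{lemma}\label{lem-Z}
If $\bk(G)\le b$, then
\[
(\lambda+b)Z\ge\Bigl(b^2-\frac tb\Bigr)U+\frac32(\lambda-b)\av{T_0}.
\]
If equality holds, then at every $v$ with $x_v>0$ we have $uT_3=0$ and equality throughout Lemma \ref{lem-local}.
\end{lemma}

\begin{proof}
We have $T_1+T_2=Au-\ell$ and $T_1+T_2\le t-T_3$. So \eqref{eq-Al} and Lemma \ref{lem-local} give
\[
A\ell\le b(Au-\ell)+\frac{tu}b-\frac{uT_3}{b}+3bT_0+\frac32(bT_3+AT_3).
\]
Dropping the term $-uT_3/b$ and averaging, we get
\[
(\lambda+b)\Bigl(\av\ell-\frac32\av{T_3}\Bigr)\le\Bigl(b\lambda+\frac tb\Bigr)U+3b\av{T_0}.
\]
Now substitute $\av\ell-\frac32\av{T_3}=bU-Z+\frac32\av{T_0}$.
\end{proof}

\subsection{The inequality in Theorem \ref{thm-deficit}}

Assume $0<t\le t_0$. Then $\lambda>2b$ and $2t_0<b\lambda^2$. Define
\[
\zeta=Z-\frac{b^2-t/b}{\lambda+b}\,U,\qquad X=\frac{\lambda^2-t/b}{\lambda+b}\,U,\qquad\varphi=\frac{2(t_0-t)}{b\lambda^2-t}.
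\]
Then $0\le\varphi<1$, and $\zeta\ge0$ by Lemma \ref{lem-Z}. By \eqref{eq-t},
\[
t\le(\lambda-b)U+Z=X+\zeta .
\]
Since $(\lambda-3b)(\lambda+b)+2(b^2-t/b)=2(t_0-t)/b$, inequality \eqref{eq-def} yields
\begin{equation}\label{eq-final}
b(m-\lambda^2)\ge\varphi X+2\zeta\ge\varphi(t-\zeta)+2\zeta\ge\varphi t+\zeta .
\end{equation}
As $\zeta\ge0$, this proves the inequality.

\subsection{The extremal graphs}

For $J(b,b,q,r)$ we have $t=b^2q$, and equality in Theorem \ref{thm-deficit} is a restatement of \eqref{eq-J}.

Conversely, suppose that equality holds. By \eqref{eq-final}, we have $\zeta=0$ and equality in \eqref{eq-def}. Hence $\av{T_0}=0$, and equality holds in Lemma \ref{lem-Z}. So every vertex $v$ with $x_v>0$ has the following properties.
\begin{itemize}
\item[(E1)] Every edge inside $R$ has codegree $b$.
\item[(E2)] Every triangle contains a neighbor of $v$.
\item[(E3)] The vertex $v$ lies in no $K_4$, and equality holds throughout Lemma \ref{lem-local}.
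\end{itemize}
An edge outside the component supporting $\mathbf x$ would lie in a triangle by (E1), contrary to (E2). So $G$ is connected, (E1)--(E3) hold at every vertex, and $G$ is $K_4$-free.

\begin{lemma}\label{lem-link}
Let $v$ be a vertex that lies in a triangle. Then the edges inside $N(v)$ form a complete bipartite graph with a part of size $b$. If $w$ is adjacent to both ends of one of these edges, then $E(N(w))=E(N(v))$.
\end{lemma}

\begin{proof}
As $G$ is $K_4$-free, any such $w$ lies in $R$. The graph $H$ in the proof of Lemma \ref{lem-local}(c) is then triangle-free with $h>0$. Equality in the second step of \eqref{eq-H2} gives $\sum_{j\in V(H)}f(j)=2u$, so $E(N(v))\subseteq E(N(w))$. The reverse inclusion follows by symmetry.

Now take $w=v$, so that $H=G[N]$ and $g=f$. Equality in the first step of \eqref{eq-H2} says that $N_H(j)$ meets every edge of $H$ whenever $j$ is not isolated in $H$. Fix an edge $jk$ of $H$. The sets $N_H(j)$ and $N_H(k)$ are disjoint, so every edge of $H$ runs between them. If $j'\in N_H(k)$ and $k'\in N_H(j)$, then the edge $jk'$ meets $N_H(j')\subseteq N_H(j)$, so $j'k'$ is an edge. Thus the two sets are completely joined. By equality in \eqref{eq-H1}, one of them has size $b$.
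\end{proof}

Take a triangle $v_1v_2v_3$, and let $V_i$ be the common neighborhood of its two vertices other than $v_i$. By Lemma \ref{lem-link}, the set $Y=V_1\cup V_2\cup V_3$ induces a complete tripartite graph, and every triangle that meets $Y$ lies inside $Y$. Also, each $|V_i|$ is at most $b$, and among any two parts one has size $b$. So the parts have sizes $b,b,q$ in some order, with $1\le q\le b$.

We claim that $s(v)=0$ for every $v\in Y$. Suppose that $ww'\in E(R)$. By (E1) and (E2), the set $P$ in the proof of Lemma \ref{lem-local}(b) has size $b$. Equality in \eqref{eq-P} then gives $\sum_{j\in P}f(j)\ge u(v)>0$. So some $j\in P$ lies in a triangle with $v$, and hence $j\in Y$. The triangle $jww'$ therefore lies in $Y$. But then $w$ or $w'$ is adjacent to $v$, a contradiction.

Let $z\notin Y$. By (E2), $z$ is adjacent to all vertices of some $V_i$. It has no neighbor in the other two parts, since it lies in no triangle meeting $Y$. Thus any two vertices outside $Y$ have a common non-neighbor in $Y$, and by the claim they are non-adjacent. So $N(z)=V_i$, and the edges at $z$ have codegree $0$. Applying (E1) at $z$, we see that every vertex outside $Y$ has the same neighborhood $V_i$. It also shows that the edges between the other two parts have codegree $b$, that is, $|V_i|=b$. Hence $G=J(b,b,q,r)$, and Theorem \ref{thm-deficit} is proved. \hfill$\square$

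\subsection{Completing the proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-cubic}}]
By Nosal's theorem and its equality case, $t=t(G)>0$. If $t\le t_0$, then Theorem \ref{thm-deficit} and $m-\lambda^2\le0$ force $t=t_0$, $\lambda^2=m$ and $G=J(b,b,q,r)$ with $1\le q\le b$. By Lemma \ref{lem-J}, this graph has $\lambda^2=m$ if and only if $\sqrt m=b+\sqrt{2b(b+q)}$. Since $m=b^2+2bq+br$, this is equivalent to $r=2b+2\sqrt{2b(b+q)}$. In that case $t_0=\frac b2((\lambda-b)^2-2b^2)=b^2q=t$.
\end{proof}

\section{Proof of Theorems \ref{thm-quad} and \ref{thm-main}}\label{sec-quad}

\subsection{The lower bound}

\begin{proof}[{\bf Proof of Theorem \ref{thm-quad}}]
We may assume that $b<\lambda/2$ and $t\le\lambda^2$. All implied constants below are absolute.

As before $t>0$, and $\av s\le U$ by \eqref{eq-s}. If $U=0$, then some vertex has $u=s=0$ and $G$ is bipartite. Hence $U>0$. Put $\rho=\av\ell/U\le b$. Since $Z\ge(b-\rho)U$, inequality \eqref{eq-def} gives
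\begin{equation}\label{eq-rho}
\rho\ge\frac{\lambda-b}2 .
\end{equation}
In particular, $b\ge\lambda/3$. By \eqref{eq-T3}, we have $\av{T_3}\le\lambda^{2/3}U$.

We need a different estimate for $W_2$. Fix $v$, and put
\[
S(v)=\sum_{j\in N}d_N(j)u(j)=\sum_{jk\in E(N)}\bigl(u(j)+u(k)\bigr).
\]
For $j\in N$, let $\kappa_j=e(N\cap N(j))$, so that $\sum_{j\in N}\kappa_j=3T_3$. Summing the degrees in $G[N(j)]$ over the set $N\cap N(j)$, we find
\begin{equation}\label{eq-D}
D_j:=\sum_{w\in N(j)}c_N(jw)=\sum_{k\in N\cap N(j)}c(jk)\le u(j)+\kappa_j .
\end{equation}
An edge $jw$ with $j\in N$ and $w\in R$ contributes $c_N(jw)^2\le d_N(j)c_N(jw)$ to $W_2$. An edge $e\in E(N)$ contributes $c_N(e)c_R(e)\le b\,c_N(e)$. Hence
\[
W_2\le\sum_{j\in N}d_N(j)D_j+3bT_3\le S+6bT_3 .
\]
Lemma \ref{lem-local}(a),(b) and \eqref{eq-R} give $W_0+W_1\le b^2s+tu/b+\frac32AT_3$, and trivially $W_3\le3bT_3$. Averaging \eqref{eq-Al} and dividing by $U$, we obtain
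\begin{equation}\label{eq-rho2}
\lambda\rho\le b^2+\frac{\av S}U+O(\lambda^{5/3}).
\end{equation}

It remains to bound $\av S$. Let $jk\in E(N)$. A triangle sharing $i$ vertices with $vjk$ shares $\binom i2\ge i-1$ edges with it. So $u(v)+u(j)+u(k)\le t+3b$. Writing $\lambda=(\lambda-c(jk))+c(jk)$ and using \eqref{eq-D}, we get
\begin{align*}
\lambda S(v)&\le\bigl(t+3b-u(v)\bigr)\sum_{jk\in E(N)}\bigl(\lambda-c(jk)\bigr)+\sum_{j\in N}u(j)D_j\\
&\le\bigl(t+3b-u(v)\bigr)\bigl(\lambda u(v)-\ell(v)\bigr)+\sum_{j\in N}u(j)^2+3t\,T_3(v).
\end{align*}
On averaging, the term $-\lambda u(v)^2$ cancels against $\sum_{j\in N}u(j)^2$. Since $\ell\le3t$, what is left is
\[
\lambda\av S\le(t+3b)(\lambda-\rho)U+3tU+3t\av{T_3}\le t(\lambda-\rho)U+O(\lambda^{8/3})U .
\]
Together with \eqref{eq-rho2}, this gives $\lambda\rho\le b^2+t(1-\rho/\lambda)+O(\lambda^{5/3})$. By \eqref{eq-rho}, the same inequality holds with $(\lambda-b)/2$ in place of $\rho$. That is,
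\[
\frac{(\lambda+b)(\lambda-2b)}2\le\frac{t(\lambda+b)}{2\lambda}+O(\lambda^{5/3}),
\]
and the theorem follows.
\end{proof}

\subsection{Matching constructions}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
For $b=\beta\sqrt m$ with $\beta<\frac12$ and $m$ large, the bounds in Theorems \ref{thm-cubic} and \ref{thm-quad} are increasing in $\lambda\ge\sqrt m$. This gives both lower bounds. For the upper bounds, fix a small $\eta>0$ and let $m$ be large.

\medskip
{\bf Case 1.} $\frac13<\beta<\sqrt2-1$.

Put $\xi=(1-2\beta-\beta^2)/(2\beta)$, so that $0<\xi<\beta$, and take $\eta<\beta-\xi$. Let $a=\lfloor\beta\sqrt m\rfloor$ and $q=\lceil(\xi+\eta)\sqrt m\rceil$. Since $a^2+2aq<m$, we can choose $r\ge0$ so that $J=J(a,a,q,r)$ has $m'$ edges with $m-a<m'\le m$. We have
\[
2a(a+q)=\bigl((1-\beta)^2+2\beta\eta+o(1)\bigr)m,
\]
so $\lambda(J)^2>m'$ by Lemma \ref{lem-J}. If $\lambda(J)^2\le m$, then $\lambda(J)=(1-o(1))\sqrt m$, and \eqref{eq-J} gives $\lambda(J)^2-m'=\Omega(m)$, a contradiction. So adding $m-m'$ isolated edges to $J$ produces an $m$-edge Nosal graph. Its booksize is $a$, and it has $(\beta^2(\xi+\eta)+o(1))m^{3/2}$ triangles. Now let $\eta\to0$.

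\medskip
{\bf Case 2.} $\sqrt2-1<\beta<\frac12$.

Choose $\alpha\in(\sqrt2-1,\beta)$ with $\alpha^{-2}$ irrational. Put $\theta=(1-2\alpha)/\alpha^2\in(0,1)$, and take $\eta<(1-\theta)/2$. Let $a_0=\lfloor\alpha\sqrt m\rfloor$. For each fixed $i$,
\[
\frac m{a_0+i}=\frac m{a_0}-\frac i{\alpha^2}+o(1).
\]
There is $K=K(\alpha,\eta)$ such that the points $i\alpha^{-2}$ with $0\le i\le K$ meet every arc of length $\eta/2$ modulo $1$. Hence there is an integer $a=\alpha\sqrt m+O(1)$ for which the fractional part of $m/a$ lies in $(\theta+\eta,\theta+2\eta)$.

Let $q=m-a\lfloor m/a\rfloor$ and $r=\lfloor m/a\rfloor-q-1\ge0$. Then $J(a,1,q,r)$ has exactly $m$ edges and booksize $a\le\beta\sqrt m$. Since $\alpha+\alpha\sqrt{1+\theta}=1$, we have $\lambda_0\ge a+a\sqrt{1+\theta+\eta}>\sqrt m$. So this is a Nosal graph by Lemma \ref{lem-J}. It has $aq\le(1-2\alpha+2\eta\alpha^2+o(1))m$ triangles. Let $\eta\to0$ and $\alpha\to\beta$.
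\end{proof}

\section{Proof of Theorem \ref{thm-order}}\label{sec-order}

Put $b=\beta n$. Choose $\varepsilon\in(0,\frac14)$ so small that $\beta'=\beta/(1-2\varepsilon)$ satisfies $3(1-\varepsilon)>2+4\beta'$. In particular, $\beta'<\frac14$. Suppose that the theorem fails. Then there are graphs $G$ satisfying its hypotheses with $n\to\infty$ and $t(G)=o(n^3)$.

We use the vertex deletion argument of Nikiforov \cite{Nik08}. Start with $H=G$. As long as the current graph $H$, of order $h$, has a vertex $v$ with $x_v<(1-\varepsilon)/h$, delete $v$. Here $\mathbf x$ is the vector of Section \ref{sec-pre} for $H$. Stop after at most $\lceil\varepsilon n\rceil$ steps.

At each step, $\mu=x_v^2/\sum_wx_w^2\le(1-\varepsilon)/h$. Restricting $\mathbf x$ to $H-v$ in the Rayleigh quotient gives, for large $n$,
\[
\frac{\lambda(H-v)}{h-1}\ge\frac{\lambda(H)}{h-1}\cdot\frac{1-2\mu}{1-\mu}\ge\frac{\lambda(H)}h\Bigl(1+\frac\varepsilon{2n}\Bigr).
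\]
Initially $\lambda(G)/n\ge\frac12(1-n^{-2})$. If all $\lceil\varepsilon n\rceil$ steps are performed, then $\lambda(H)\ge\frac h2(1+\varepsilon^2/3)$. As $e(H)\le h\lambda(H)/2$, inequality \eqref{eq-BN} then gives $t(H)=\Omega(n^3)$, a contradiction.

So the process ends at a graph $H$ of order $h\ge(1-2\varepsilon)n$ with $x_v\ge(1-\varepsilon)/h$ for all $v$. Either $H=G$ or $\lambda(H)>h/2$. In both cases $H$ has a triangle, because $T_{h,2}$ is the only triangle-free graph of order $h$ with spectral radius at least $\lambda(T_{h,2})$.

From now on, $t$, $\lambda$ and $U$ refer to $H$. Since $\sum_vu(v)=3t$, we have $U\ge3(1-\varepsilon)t/h$. Also $b\le\beta'h$ and $\lambda\ge(\frac12-o(1))h\ge2b$. Substitute Lemma \ref{lem-Z} into \eqref{eq-t}. The coefficient of $\av{T_0}$ is nonnegative because $\lambda\ge2b$. Using \eqref{eq-T3}, we get
\[
t\ge\Bigl(\frac{\lambda^2-t/b}{\lambda+b}-\frac{t^{1/3}}2\Bigr)U\ge\Bigl(\frac{3(1-\varepsilon)}{2+4\beta'}-o(1)\Bigr)t>t .
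\]
This contradiction proves the theorem. \hfill$\square$

\section{Concluding remarks}

We have not determined the best constant $\gamma$ in Theorem \ref{thm-order}. For even $n$, the prism blow-ups of \cite{CFS} are $\frac n2$-regular. This suggests the following strengthening of the conjecture of Conlon, Fox and Sudakov.

\begin{problem}
Let $n/6\le b<n/4$. Does every $n$-vertex graph $G\ne T_{n,2}$ with $\lambda(G)\ge n/2$ and $\bk(G)\le b$ contain at least $b^2(n-4b)$ triangles?
\end{problem}

The error term in Theorem \ref{thm-quad} comes from the crude estimate \eqref{eq-T3}. The graphs $J(b,1,q,r)$ indicate what an exact version might be.

\begin{problem}
Let $m$ be large, and let $G$ be an $m$-edge Nosal graph with $\bk(G)=b\le\sqrt m/2$. Is it true that $(b+1)\,t(G)\ge b(\lambda^2-2b\lambda-b)$?
\end{problem}

\end{document}
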